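\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}

\title{\bf Globally linked pairs, cheapest anchor sets\\ and globally rigid supergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An anchor set of a graph in $\R^d$ is a set of vertices whose positions, together with the edge lengths, determine a generic realization uniquely. We prove that a cheapest anchor set of an arbitrary graph in $\R^2$ can be found in deterministic polynomial time. For non-rigid graphs only approximation algorithms were known, even with unit costs. The proof uses weakly globally linked pairs to eliminate the vertex-connectivity requirement, and reduces what remains to graphic matroid parity. For every $d\geq 3$ the problem is NP-hard. We also give the first approximation algorithm for the cheapest globally rigid supergraph problem with general costs that works in every dimension. It is randomized and has ratio $2+\ln n$ on graphs with $n$ vertices. For 3-connected input graphs in $\R^2$ we obtain ratio 2. Finally, we show that pairs that are linked in $\R^{d+1}$ are globally linked in $\R^d$, as conjectured by Garamv\"olgyi and Jord\'an.
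\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph. Placing its vertices in $\R^d$ by a map $p$ gives a {\it framework}, or {\it realization}, $(G,p)$. Another realization $(G,q)$ in $\R^d$ is {\it equivalent} to $(G,p)$ if every edge has the same length in both, and {\it congruent} to it if every pair of vertices has the same distance in both. When equivalence to $(G,p)$ forces congruence, $(G,p)$ is {\it globally rigid}. We deal with {\it generic} frameworks, whose coordinates are algebraically independent over $\mathbb{Q}$. By \cite{Con,GHT}, if one generic realization of $G$ in $\R^d$ is globally rigid, then all of them are. In this case $G$ is called {\it globally rigid} in $\R^d$.

In the localization of a sensor network one knows the distances between some pairs of nodes and the exact positions of some nodes, the anchors \cite{Asp}. Accordingly, we call $P\subseteq V$ an {\it anchor set} of $G$ in $\R^d$ if, for every generic $(G,p)$, the only equivalent realization that agrees with $p$ on $P$ is $(G,p)$ itself. For $P\neq V$ this means that $|P|\geq d+1$ and that $G$ becomes globally rigid when $P$ is turned into a clique. In the {\it cheapest anchor set} problem, also known as the global rigidity pinning problem, we are given $G$ and non-negative costs on its vertices, and we look for an anchor set of minimum total cost.

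The corresponding problem for (local) rigidity in the plane, with unit costs, was solved by Lov\'asz \cite{Lov} in 1980. The problem for global rigidity was taken up in 2006 by Fekete and Jord\'an \cite{FJ}, who gave a 3-approximation algorithm for $d=2$ and unit costs. Global rigidity in the plane is the conjunction of two properties, 3-connectivity and connectivity of the rigidity matroid. Jord\'an \cite{Jpin} showed that the second property alone leads to a matroid matching problem. Kir\'aly and Mih\'alyk\'o \cite{KM} solved the anchor problem exactly for rigid input graphs. For general graphs the best approximation ratio known to us is 2, see \cite{Jpin,KM}.

Our main result settles the complexity of the problem: {\it a cheapest anchor set of an arbitrary graph in $\R^2$ can be found in deterministic polynomial time} (Theorem \ref{thm:main}). We also show that the problem is NP-hard for every fixed $d\geq 3$, even with unit costs (Theorem \ref{thm:hard}). The new step in the plane is to remove the 3-connectivity requirement without changing the optimum. We identify the vertex sets, called flaps, at which 3-connectivity can fail once the rigidity matroid is connected. We then use the theory of weakly globally linked pairs of Jord\'an and Vill\'anyi \cite{wgl,JV} to show that, apart from a trivial case, either the vertices of a flap are interchangeable as anchors, or the instance splits into two independent parts.

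We also consider the {\it cheapest globally rigid supergraph} problem, in which the non-edges of $G$ have non-negative, possibly infinite, costs and $G$ is to be made globally rigid in $\R^d$ by adding edges of minimum total cost. It is NP-hard in every dimension \cite{JM}. There is a 2-approximation algorithm for $d=1$ \cite{KR}, and Jord\'an and Vill\'anyi \cite{JV} gave a 5-approximation algorithm for $d=2$. For $d\geq 3$, where no combinatorial characterization of global rigidity has been published, guarantees were known only for special cost functions \cite{JM}. We give a randomized $(2+\ln |V|)$-approximation algorithm for arbitrary costs, with $d$ part of the input, and a similar algorithm for anchor sets (Theorem \ref{thm:log}). In the plane we reach ratio 2 for 3-connected input graphs, rigid or not (Theorem \ref{thm:two}). We have not been able to obtain a constant ratio for $d\geq 3$, and we leave this question open. The stress matrices used in higher dimensions also give a short proof of a conjecture of Garamv\"olgyi and Jord\'an \cite{GJ} on globally linked pairs (Theorem \ref{thm:linked}).

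Section \ref{sec:pre} collects the earlier results that we use. Section \ref{sec:flaps} contains the structural results on anchor sets, and Section \ref{sec:main} the algorithm for the plane. Section \ref{sec:high} deals with higher dimensions and Section \ref{sec:two} with 3-connected input graphs. Running times are discussed in Section \ref{sec:algo}.

\section{Preliminaries}
\label{sec:pre}

Graphs are simple unless stated otherwise, and $n$ denotes $|V|$. For $X\subseteq V$ we write $N_G(X)$ for the set of vertices outside $X$ that have a neighbour in $X$, and $K(X)$ for the complete graph on $X$. If $uv$ is already an edge of $G$, then $G+uv=G$.

An {\it infinitesimal motion} of a framework $(G,p)$ in $\R^d$ is a map $\varphi:V\to\R^d$ with
$$(p(x)-p(y))\cdot(\varphi(x)-\varphi(y))=0\qquad\text{for all } xy\in E.$$
The matrix of this linear system is the {\it rigidity matrix} $R(G,p)$. For generic $p$ its row matroid does not depend on $p$. This is the {\it rigidity matroid} $\cR_d(G)$, and we denote its rank function by $r_d$. If $n\geq d$, then $r_d(G)\leq dn-\binom{d+1}{2}$, and $G$ is {\it rigid} in $\R^d$ when equality holds. It is {\it redundantly rigid} if it stays rigid after the deletion of any edge. A pair $\{u,v\}$ is {\it linked} in $G$ in $\R^d$ if $r_d(G+uv)=r_d(G)$. Adding a vertex of degree at least $d$ preserves rigidity, and the union of two rigid graphs with at least $d$ common vertices is rigid.

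A graph without isolated vertices is {\it $\cR_2$-connected} if its matroid $\cR_2$ is connected. The {\it $\cR_2$-components} of $G$ are the subgraphs formed by the connected components of $\cR_2(G)$. Thus an edge that lies in no circuit is an $\cR_2$-component with two vertices.

\begin{theorem}\cite{Hen}\label{thm:hen}
A globally rigid graph in $\R^d$ with at least $d+2$ vertices is $(d+1)$-connected and redundantly rigid.
\end{theorem}

\begin{theorem}\cite{JJ}\label{thm:JJ}
A graph with at least four vertices is globally rigid in $\R^2$ exactly when it is both 3-connected and $\cR_2$-connected.
\end{theorem}

\begin{lemma}\cite[Section 3]{JJ}\label{lem:JJ}
\begin{enumerate}[(a)]
\item Every $\cR_2$-connected graph, and in particular every circuit of $\cR_2$, is rigid in $\R^2$. If it is not a single edge, then it is 2-connected and has at least four vertices.
\item The $\cR_2$-components $C$ of a graph $G$ are induced subgraphs, and $r_2(G)=\sum_C(2|V(C)|-3)$.
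\item Let $G$ be $\cR_2$-connected and let $X$ be a non-empty set with $N_G(X)=\{a,b\}$ and $X\cup\{a,b\}\neq V$. Then $G[X\cup\{a,b\}]+ab$ is $\cR_2$-connected.
\end{enumerate}
\end{lemma}

A pair $\{u,v\}$ is {\it globally linked} in $(G,p)$ if $u$ and $v$ have the same distance in all equivalent realizations. It is {\it globally linked} in $G$ in $\R^d$ if this holds for every generic $p$, and {\it weakly globally linked} if it holds for some generic $p$. It is clear that if $G[X]$ and $G+K(X)$ are globally rigid, then so is $G$. The next lemma allows us to omit edges in much more general situations.

\begin{lemma}\cite{wgl}, see also \cite[Section 3]{JV}.\label{lem:wgl}
\begin{enumerate}[(a)]
\item Suppose that $G[V_0]$ is rigid in $\R^d$, that $u,v\in V_0$, and that $G$ has a $uv$-path with no internal vertex in $V_0$. Then $\{u,v\}$ is weakly globally linked in $G$ in $\R^d$.
\item Let $J$ be a set of pairs, each weakly globally linked in $G$ in $\R^d$. If $G+J$ is globally rigid in $\R^d$, then so is $G$.
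\end{enumerate}
\end{lemma}

\section{Anchor sets and flaps}
\label{sec:flaps}

It is convenient to have a few extra anchors that are not attached to the graph. Let $Z$ be a set of $d+2$ new vertices. For $P\subseteq V$ let $G^P$ be the union of $G$ and $K(P\cup Z)$.

\begin{lemma}\label{lem:basic}
Let $G=(V,E)$ be a graph and $P\subseteq V$.
\begin{enumerate}[(a)]
\item $P$ is an anchor set of $G$ in $\R^d$ if and only if $G^P$ is globally rigid in $\R^d$.
\item Every superset of an anchor set is an anchor set.
\item Suppose that $G=G_1\cup G_2$ and $V(G_1)\cap V(G_2)\subseteq P$. Then $P$ is an anchor set of $G$ if and only if $P\cap V(G_i)$ is an anchor set of $G_i$ for $i=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(G^P,p)$ be generic. Every equivalent realization can be moved by an isometry so that it agrees with $p$ on the clique $P\cup Z$. As $p(Z)$ affinely spans $\R^d$, it is then congruent to $(G^P,p)$ only if it is equal to it. This gives (a). Parts (b) and (c) are immediate from the definition of an anchor set.
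\end{proof}

In the rest of this section and in Section \ref{sec:main} we have $d=2$.

\subsection{A characterization of anchor sets in $\R^2$}

For $X\subseteq V$ let
$$w_G(X)=\sum\big(2|V(C)|-3\big),$$
where the sum runs over the $\cR_2$-components $C$ of $G$ with $V(C)\cap X\neq\emptyset$. Counting on the hypergraph of $\cR_2$-components in this way goes back to \cite{FJ,Jpin}. We include a proof of the form that we need.

\begin{lemma}\label{lem:count}
Let $G=(V,E)$ be a graph and $P\subseteq V$.
\begin{enumerate}[(a)]
\item $G^P$ is 3-connected if and only if $|N_G(X)|\geq 3$ for every non-empty $X\subseteq V-P$.
\item $G^P$ is $\cR_2$-connected if and only if $w_G(X)\geq 2|X|+1$ for every non-empty $X\subseteq V-P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For non-empty $X\subseteq V-P$ the set $N_G(X)$ separates $X$ from $Z$ in $G^P$. Conversely, if $G^P-S$ is disconnected, then one of its components avoids the clique $P\cup Z$. Its vertex set $X$ satisfies $X\subseteq V-P$ and $N_G(X)\subseteq S$.

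(b) Let $m=|V\cup Z|$. Suppose that $G^P$ is $\cR_2$-connected and let $\emptyset\neq X\subseteq V-P$. Let $E_1$ consist of the edges of those $\cR_2$-components of $G$ that meet $X$, and let $E_2$ consist of the other edges of $G^P$. Both sets are non-empty, and no edge of $E_2$ is incident with $X$. Since $G^P$ is rigid and its matroid is connected,
$$2m-2\leq r_2(E_1)+r_2(E_2)\leq w_G(X)+2(m-|X|)-3.$$
Hence $w_G(X)\geq 2|X|+1$.

Now suppose that $G^P$ is not $\cR_2$-connected. The clique $P\cup Z$ has at least four vertices, so it lies in one $\cR_2$-component $C_0$ of $G^P$. As $C_0$ is an induced subgraph, the set $X=V-V(C_0)$ is non-empty. The other $\cR_2$-components of $G^P$ use edges of $G$ only, so they are $\cR_2$-components of $G$. They contain all edges incident with $X$, and hence they include all $\cR_2$-components of $G$ that meet $X$. By Lemma \ref{lem:JJ}(b),
$$w_G(X)+2(m-|X|)-3\leq r_2(G^P)\leq 2m-3,$$
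that is, $w_G(X)\leq 2|X|$.
\end{proof}

For $D\subseteq V$ put $\bar D=D\cup N_G(D)$. We call $D$ a {\it flap} of $G$ if $|D|\geq 2$, the set $N_G(D)$ consists of two vertices $a,b$, and $G[\bar D]+ab$ is globally rigid in $\R^2$. We allow $\bar D=V$. By Theorem \ref{thm:hen}, $G[\bar D]$ is rigid for every flap $D$.

\begin{theorem}\label{thm:char}
A set $P\subseteq V$ is an anchor set of $G$ in $\R^2$ if and only if $G^P$ is $\cR_2$-connected and $P$ meets every flap of $G$.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{thm:JJ} and Lemmas \ref{lem:basic}(a) and \ref{lem:count}(a). For sufficiency we assume that $G^P$ is $\cR_2$-connected but not 3-connected, and we find a flap disjoint from $P$.

By Lemma \ref{lem:count}(a) there is a minimal non-empty $X\subseteq V-P$ with $|N_G(X)|\leq 2$. As $G^P$ is 2-connected, $N_G(X)$ has exactly two elements $a,b$. By Lemma \ref{lem:JJ}(a) and (c) the graph $H=G[\bar X]+ab$ is $\cR_2$-connected and has at least four vertices. Suppose that $H-S$ is disconnected for some $S$ with $|S|\leq 2$. Since $ab$ is an edge of $H$, some component of $H-S$ avoids both $a$ and $b$. Its vertex set $X'$ satisfies $X'\subseteq X$ and $N_G(X')\subseteq S$. Minimality gives $X'=X$, so $S=\{a,b\}$ and $H-S$ has no other component, a contradiction. Thus $H$ is 3-connected, and $X$ is a flap by Theorem \ref{thm:JJ}.
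\end{proof}

A flap $D$ is {\it inner} if both vertices of $N_G(D)$ have a neighbour outside $\bar D$. Otherwise it is {\it outer}. We treat the two kinds separately.

\subsection{Inner flaps}

\begin{lemma}\label{lem:inner}
Let $D$ be an inner flap of $G$. Then $G$ and $G+K(\bar D)$ have the same anchor sets.
\end{lemma}
\begin{proof}
Let $N_G(D)=\{a,b\}$. Anchor sets of $G$ are clearly anchor sets of $G+K(\bar D)$. Let $P$ be an anchor set of $G+K(\bar D)$, so that $G^P+K(\bar D)$ is globally rigid. The set $\bar D$ induces a globally rigid subgraph of $G^P+ab$. Hence $G^P+ab$ is globally rigid.

In $G+K(\bar D)$, each component of $G-\bar D$ has all its neighbours in $\{a,b\}$. By Lemma \ref{lem:count}(a) each of these components meets $P$. Therefore $G^P-\bar D$ is connected. As $D$ is inner, it follows that $G^P$ has an $ab$-path with no internal vertex in $\bar D$. Since $G^P[\bar D]$ is rigid, $\{a,b\}$ is weakly globally linked in $G^P$ by Lemma \ref{lem:wgl}(a). Now Lemma \ref{lem:wgl}(b) shows that $G^P$ is globally rigid.
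\end{proof}

Note that $\{a,b\}$ need not be weakly globally linked in $G$ itself. The path in the proof may use edges between anchors.

We say that $G$ is {\it saturated} if $\bar D$ is a clique for every inner flap $D$. By Lemma \ref{lem:inner} we can add edges to any graph until it is saturated, without changing its anchor sets.

\begin{lemma}\label{lem:force}
Let $G$ be a saturated graph with vertex costs. For each inner flap $D$ let $v_D$ be a cheapest vertex of $D$. Then some cheapest anchor set of $G$ contains all the vertices $v_D$.
\end{lemma}
\begin{proof}
Let $D$ be an inner flap and $v\in D$. Then $\bar D$ consists of $v$ and its neighbours, and $D$ is the set of vertices of $\bar D$ with no neighbour outside $\bar D$. So $v$ determines $D$, which means that the inner flaps are pairwise disjoint. Moreover, the transposition of any two vertices of $D$ is an automorphism of $G$.

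Let $P$ be a cheapest anchor set and suppose that $v_D\notin P$. By Theorem \ref{thm:char} there is a vertex $v\in P\cap D$. The set $P-v+v_D$ is the image of $P$ under an automorphism, so it is an anchor set, and it costs no more than $P$. As the inner flaps are disjoint, we can make this exchange for each of them in turn.
\end{proof}

\subsection{Outer flaps}

Outer flaps may overlap, and their vertices need not be interchangeable. On the other hand, if $D$ is outer, then the rigid graph $G[\bar D]$ is attached to the rest of $G$ in at most one vertex. The next lemma says that this vertex acts as an anchor without being chosen.

\begin{lemma}\label{lem:free}
Let $G[B]$ be rigid with $|B|\geq 3$, and suppose that exactly one vertex $a$ of $B$ has a neighbour outside $B$. Let $P\subseteq V-a$. If $P+a$ is an anchor set of $G$, then so is $P$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:count}(a) to $P+a$ twice. First, the set $B-a-P$ is either empty or has at least three neighbours, all of which lie in $(P\cap B)+a$. In both cases $|P\cap B|\geq 2$. Second, every component of $G-B$ has at most one neighbour, so it meets $P$. Hence $G^P-B$ is connected.

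Let $z\in P\cup Z$. Either $z\in B$, or $z$ has at least two neighbours in $B$ in the graph $G^P$. So $B\cup\{z\}$ induces a rigid subgraph of $G^P$. The vertex $a$ has a neighbour in the connected graph $G^P-B$, and $z$ either lies in this graph or has a neighbour in it, namely in $Z$. Thus $G^P$ has an $az$-path with no internal vertex in $B\cup\{z\}$. By Lemma \ref{lem:wgl}(a), $\{a,z\}$ is weakly globally linked in $G^P$.

Adding all these pairs $az$ to $G^P$ gives the globally rigid graph $G^{P+a}$. Hence $G^P$ is globally rigid by Lemma \ref{lem:wgl}(b).
\end{proof}

\begin{lemma}\label{lem:split}
Let $G$ be a graph with non-negative vertex costs $c$, and let $D$ be an outer flap with $\bar D\neq V$. Let $S$ be the set of vertices of $\bar D$ with a neighbour outside $\bar D$. Put $G_1=G[\bar D]$ and $G_2=G-(\bar D-S)$, and let $c'$ be zero on $S$ and equal to $c$ elsewhere. If $P_i$ is a $c'$-cheapest anchor set of $G_i$ for $i=1,2$, then $(P_1\cup P_2)-S$ is a $c$-cheapest anchor set of $G$.
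\end{lemma}
\begin{proof}
We have $|S|\leq 1$, $G=G_1\cup G_2$ and $V(G_1)\cap V(G_2)=S$. By Lemma \ref{lem:basic}, $P_1\cup P_2\cup S$ is an anchor set of $G$. By Lemma \ref{lem:free}, so is $(P_1\cup P_2)-S$, and its cost is $c'(P_1)+c'(P_2)$.

If $P$ is any anchor set of $G$, then $(P\cup S)\cap V(G_i)$ is an anchor set of $G_i$ for $i=1,2$, again by Lemma \ref{lem:basic}. Hence $c'(P_1)+c'(P_2)\leq c(P-S)\leq c(P)$.
\end{proof}

\section{Cheapest anchor sets in $\R^2$}
\label{sec:main}

The results of Section \ref{sec:flaps} will reduce the cheapest anchor set problem to the first of the following two problems. We begin by reducing the first to the second.

\begin{itemize}[label={}, leftmargin=0.6cm]
\item \underline{Problem A}\\ Given $G$, non-negative vertex costs $c$ and a set $P_0\subseteq V$, find a cheapest set $P$ with $P_0\subseteq P\subseteq V$ for which $G^P$ is $\cR_2$-connected.
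\item \underline{Problem B}\\ Given a multigraph whose edge set is partitioned into weighted pairs, find a set of pairs of maximum total weight whose union is a forest.
\end{itemize}

Problem B is the weighted parity problem for graphic matroids. These are represented over the two-element field, so Problem B is solvable in deterministic polynomial time by the weighted linear matroid parity algorithm of Iwata and Kobayashi \cite{IK}.\footnote{That algorithm finds an optimal set of pairs whose union is a base. To bring Problem B to this form, fix a maximal forest, and extend it by a new isolated edge if its size is odd. For every two edges of this forest add a pair of weight zero made of parallel copies of them. Every forest that is a union of pairs then extends to a base by pairs of weight zero.}

Matroid matching was first applied to the unit cost case of Problem A in \cite{Jpin}. The reduction below has a graphic matroid as its target, which is why it needs no randomization.

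\begin{lemma}\label{lem:parity}
Problem A can be solved in polynomial time.
\end{lemma}
\begin{proof}
Take pairwise disjoint sets $W_C$ of size $2|V(C)|-3$, one for each $\cR_2$-component $C$ of $G$. Their union $W$ has $r_2(G)\leq 2n$ elements. For $X\subseteq V$ let $W(X)$ be the union of the sets $W_C$ with $V(C)\cap X\neq\emptyset$, so that $|W(X)|=w_G(X)$. Call $U\subseteq V$ {\it good} if we can select two edges of $K(W(\{v\}))$ for each $v\in U$ so that the $2|U|$ selected edges are distinct and form a forest.

We claim that $U$ is good if and only if
\begin{equation}\label{eq:hall}
|W(X)|\geq 2|X|+1\qquad\text{for all }\emptyset\neq X\subseteq U.
\end{equation}
Necessity holds because the $2|X|$ edges selected for $X$ form a forest on $W(X)$. For sufficiency we use Rado's theorem on independent transversals \cite{Rado}. It is enough to show that, for each $X\subseteq U$, the union of the graphs $K(W(\{v\}))$, $v\in X$, has graphic rank at least $2|X|$. The connected components of this union partition $X$ into sets $X_1,\dots,X_t$. The rank is $\sum_j(|W(X_j)|-1)$, which is at least $2|X|$ by \eqref{eq:hall}. This proves the claim.

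By Lemma \ref{lem:count}(b), Problem A therefore asks for a good set $U\subseteq V-P_0$ with $c(U)$ as large as possible. We construct an instance of Problem B. Its vertices are the elements of $W$ and two new vertices for each $(v,i)\in V\times\{1,2\}$. An edge joining the latter two vertices is called a $(v,i)$-edge. For each $v\in V$ we create the following pairs, all of weight $c(v)$, always using new parallel copies of the edges:
\begin{enumerate}[(i)]
\item one pair consisting of a $(v,1)$-edge and a $(v,2)$-edge;
\item if $v\notin P_0$, then for each $i\in\{1,2\}$ and each edge $e$ of $K(W(\{v\}))$, one pair consisting of a $(v,i)$-edge and a copy of $e$.
\end{enumerate}
A forest contains at most one $(v,i)$-edge for each $(v,i)$. So a solution of Problem B contains at most two pairs created for $v$, and if it contains two, then both are of type (ii). The vertices with two pairs thus form a good set $U\subseteq V-P_0$, and the weight of the solution is at most $c(V)+c(U)$.

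Conversely, a good set $U\subseteq V-P_0$ gives a solution of weight $c(V)+c(U)$: take two suitable pairs of type (ii) for each $v\in U$, and the pair of type (i) for each $v\notin U$. Hence an optimal solution of Problem B yields an optimal $U$, and $P=V-U$ solves Problem A.
\end{proof}

\begin{algorithm}[ht]
\caption{}\label{alg:anchor}
\hspace*{\algorithmicindent} \textbf{Input:} a graph $G=(V,E)$ and non-negative vertex costs $c$\\
\hspace*{\algorithmicindent} \textbf{Output:} a cheapest anchor set of $G$ in $\R^2$
\begin{algorithmic}[1]
\State \textbf{if} $|V|\leq 3$ \textbf{then return} $V$
\State \textbf{while} $\bar D$ is not a clique for some inner flap $D$ \textbf{do} $G\gets G+K(\bar D)$
\If{$G$ has an outer flap $D$ with $\bar D\neq V$}
\State form $S,G_1,G_2,c'$ as in Lemma \ref{lem:split}
\State compute $c'$-cheapest anchor sets $P_1$ of $G_1$ and $P_2$ of $G_2$ recursively
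\State \textbf{return} $(P_1\cup P_2)-S$
\EndIf
\State $Q\gets$ a set consisting of one cheapest vertex from each inner flap
\State for each $T\subseteq V$ with $|T|=3$, let $P_T$ solve Problem A with $P_0=Q\cup T$
\State \textbf{return} a cheapest one of the sets $P_T$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every graph with non-negative vertex costs, Algorithm \ref{alg:anchor} finds a cheapest anchor set in $\R^2$ in deterministic polynomial time.
\end{theorem}
\begin{proof}
We prove correctness by induction on $|V|$. The running time is verified in Section \ref{sec:algo}.

By Lemma \ref{lem:count}(a), an anchor set other than $V$ has at least three vertices. This justifies line 1. Line 2 does not change the family of anchor sets, by Lemma \ref{lem:inner}. The graphs $G_1$ and $G_2$ have fewer vertices than $G$, so a set returned in line 6 is optimal by induction and Lemma \ref{lem:split}.

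Suppose that line 8 is reached. Then $G$ is saturated, and every outer flap contains all but two vertices of $G$. Each set $P_T$ meets every inner flap because it contains $Q$, and it meets every outer flap because it contains $T$. So $P_T$ is an anchor set by Theorem \ref{thm:char}.

By Lemma \ref{lem:force} there is a cheapest anchor set $P^*$ with $Q\subseteq P^*$. It contains a three-element set $T$. As $G^{P^*}$ is $\cR_2$-connected, $P^*$ is feasible for Problem A with $P_0=Q\cup T$. Hence $c(P_T)\leq c(P^*)$.
\end{proof}

\section{Higher dimensions}
\label{sec:high}

\subsection{Hardness of the anchor problem}

Mansfield \cite{Man} showed that the pinning problem for local rigidity is NP-hard in $\R^3$. For anchor sets we give a reduction from the feedback vertex set problem.

A {\it 1-extension} in $\R^d$ deletes an edge $xy$ and adds a new vertex joined to $x$, $y$ and $d-1$ further vertices. It preserves global rigidity of graphs with at least $d+2$ vertices \cite{Con}, and so does the addition of a vertex of degree $d+1$.

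\begin{lemma}\label{lem:forest}
Let the vertex set of a graph $H$ be partitioned into a clique $Y$ with $|Y|\geq d+2$ and a set $U$ that induces a forest. Suppose that every vertex of $U$ has degree $d+1$. Suppose also that every $u\in U$ with a neighbour in $Y$ has a {\it private} neighbour in $Y$, that is, one adjacent to no other vertex of $U$. Then $H$ is globally rigid in $\R^d$.
\end{lemma}
\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being trivial. If $H[U]$ has an isolated vertex $u$, we apply induction to $H-u$ and add $u$ back. Otherwise let $u$ be a leaf of $H[U]$, let $v$ be its neighbour in $U$, and let $z\in Y$ be a private neighbour of $u$. The graph $H-u+vz$ satisfies the hypotheses, with $z$ as a private neighbour of $v$. It is globally rigid by induction, and $H$ is a 1-extension of it.
\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed $d\geq 3$ it is NP-hard to find a smallest anchor set in $\R^d$.
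\end{theorem}
\begin{proof}
A feedback vertex set is a set of vertices that meets every cycle. Computing the minimum size $\tau$ of such a set is NP-hard for graphs $G_0$ of maximum degree four \cite{Spe}. Subdivide every edge of $G_0$ once to obtain $G_1$. This does not change $\tau$. Then attach new vertices of degree one to each vertex of $G_1$ until its degree is $d+1$. Let $G=(V,E)$ be the resulting graph and $L$ the set of these new vertices. We show that a smallest anchor set of $G$ has size $|L|+\tau$.

Let $P$ be an anchor set. By Theorem \ref{thm:hen}, $G^P$ is $(d+1)$-connected and redundantly rigid. In particular $L\subseteq P$. Suppose that $X\subseteq V-P$ is the vertex set of a cycle. Then at most $(d+1)|X|-|X|=d|X|$ edges of $G^P$ are incident with $X$. After deleting one of them the rank is at most
$$r_d(G^P-X)+d|X|-1<d|V\cup Z|-\binom{d+1}{2},$$
a contradiction. So $P-L$ is a feedback vertex set of $G_1$, and $|P|\geq|L|+\tau$.

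Conversely, let $S$ be a feedback vertex set of $G_0$, and put $P=L\cup S$ and $U=V-P$. Then $U$ induces a forest and contains all subdividing vertices. Each subdividing vertex has a neighbour in $L$, and the other vertices of $U$ have no neighbour in $S$. Hence Lemma \ref{lem:forest} applies to $G^P$ with $Y=P\cup Z$, and $P$ is an anchor set.
\end{proof}

\subsection{Approximation in every dimension}

A {\it stress} of $(G,p)$ is a vector $\omega\in\R^E$ with $\omega^TR(G,p)=0$. Its {\it stress matrix} is the symmetric $V\times V$ matrix $\Omega$ given by
$$f^T\Omega g=\sum_{xy\in E}\omega(xy)\,(f(x)-f(y))\,(g(x)-g(y))\qquad(f,g\in\R^V).$$
A vector $\omega$ is a stress of $(G,p)$ exactly when this matrix annihilates the $d$ coordinate functions of $p$. For generic $p$ let $\sigma_d(G)$ be the dimension of the sum of the row spaces of all stress matrices of $(G,p)$. This number does not depend on the choice of generic $p$. We use the shared stress kernel form of the theorem of Connelly and of Gortler, Healy and Thurston.

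\begin{theorem}\cite{Con,GHT}, see also \cite[Section 2]{Gar}.\label{thm:ght}
Let $G$ have $n\geq d+2$ vertices. Then $\sigma_d(G)\leq n-d-1$, with equality if and only if $G$ is globally rigid in $\R^d$.
\end{theorem}

\begin{lemma}\label{lem:submod}
Let $G_0$ be rigid in $\R^d$. Then $F\mapsto\sigma_d(G_0+F)$ is a non-decreasing submodular function on the sets of non-edges of $G_0$.
\end{lemma}
\begin{proof}
Fix a generic $p$, and let $L_0$ be the sum of the row spaces of the stress matrices of $(G_0,p)$. As $G_0$ is rigid, for each non-edge $e$ there is a stress $\omega_e$ of $(G_0+e,p)$ with $\omega_e(e)=1$. Let $L_e$ be the row space of its stress matrix. If $\omega$ is a stress of $(G_0+F,p)$, then $\omega-\sum_{e\in F}\omega(e)\omega_e$ is a stress of $(G_0,p)$. Therefore
$$\sigma_d(G_0+F)=\dim\Big(L_0+\sum_{e\in F}L_e\Big),$$
and the right hand side is non-decreasing and submodular in $F$.
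\end{proof}

Let $H(m)=1+\frac12+\dots+\frac1m$.

\begin{theorem}\cite{Wol}\label{thm:wol}
Let $f$ be a non-decreasing, integer-valued, submodular function on the subsets of a finite set $S$ with non-negative costs. Suppose that $f(\{s\})-f(\emptyset)\leq m$ for all $s\in S$. Then the greedy algorithm, using polynomially many values of $f$, finds a set $X$ with $f(X)=f(S)$ whose cost is at most $H(m)$ times the minimum cost of such a set.
\end{theorem}

\begin{theorem}\label{thm:log}
There are randomized polynomial time algorithms that, given $d$ and a feasible instance on $n\geq d+2$ vertices, find the following with probability at least $1-2^{-n}$:
\begin{enumerate}[(a)]
\item a globally rigid supergraph in $\R^d$ of cost at most $1+H(n-d-1)\leq 2+\ln n$ times the optimum;
\item an anchor set in $\R^d$ of cost at most $H(d)+H(n+1)$ times the optimum.
\end{enumerate}
\end{theorem}
\begin{proof}
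Randomness is used only to evaluate $r_d$ and $\sigma_d$, see Section \ref{sec:algo}.

(a) Let $F^*$ be an optimal set of new edges. By the matroid greedy algorithm we find a cheapest set $F_1$ for which $G_0=G+F_1$ is rigid. As $G+F^*$ is rigid, $c(F_1)\leq c(F^*)$. Let $S$ be the set of non-edges of $G_0$ of finite cost, and let $f(F)=\sigma_d(G_0+F)$ for $F\subseteq S$. By Theorem \ref{thm:ght}, $f(F)=f(S)$ holds if and only if $G_0+F$ is globally rigid. In particular it holds for $F=F^*-F_1$. By Lemma \ref{lem:submod} and Theorem \ref{thm:wol} we can find such a set $F_2$ with $c(F_2)\leq H(n-d-1)\,c(F^*)$. We return $G+F_1+F_2$.

(b) Let $P^*$ be a cheapest anchor set. For $P\subseteq V$ let $G_P$ be obtained from $G^\emptyset$ by adding all edges between $P$ and $Z$. The set $P\cup Z$ induces a globally rigid subgraph of $G_P$. So $G_P$ is globally rigid if and only if $G^P$ is, that is, if and only if $P$ is an anchor set.

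The function $P\mapsto r_d(G_P)$ is non-decreasing and submodular. One vertex raises it by at most $d$, since $K(Z)$ and any $d$ edges from a vertex to $Z$ span the remaining two. By Theorem \ref{thm:wol} we find a set $P_1$ for which $G_{P_1}$ is rigid and $c(P_1)\leq H(d)\,c(P^*)$.

By Lemma \ref{lem:submod}, the function $P\mapsto\sigma_d(G_{P_1\cup P})$ is also non-decreasing and submodular. By Theorem \ref{thm:ght} its maximum is $n+1$, and this is attained exactly when $P_1\cup P$ is an anchor set. A second application of Theorem \ref{thm:wol} gives such a set $P$ of cost at most $H(n+1)\,c(P^*)$.
\end{proof}

For $n\leq d+1$ both problems are trivial: the only solutions are the complete graph and $V$.

\subsection{Globally linked pairs}

Garamv\"olgyi and Jord\'an \cite[Conjecture 4.1]{GJ} conjectured the following statement. The last step of the proof is the argument by which stress-linked pairs are shown to be globally linked, cf.\ \cite{Gar}.

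\begin{theorem}\label{thm:linked}
If $\{u,v\}$ is linked in $G$ in $\R^{d+1}$, then it is globally linked in $G$ in $\R^d$.
\end{theorem}
\begin{proof}
We may assume that $uv\notin E$. Let $(G,p)$ be generic in $\R^d$ and let $(G,q)$ be equivalent to it. By a theorem of Connelly \cite{Con}, every stress of $(G,p)$ is a stress of $(G,q)$. Let $f\in\R^V$ be a coordinate function of $q$, and let $g\in\R^V$ be such that $(p,g)$ is a generic map to $\R^{d+1}$.

We have $f^T\Omega g=0$ for every stress matrix $\Omega$ of $(G,p)$. So the vector with entries $(f(x)-f(y))(g(x)-g(y))$, $xy\in E$, is orthogonal to all stresses, and hence it lies in the column space of $R(G,p)$. That is, some $\varphi:V\to\R^d$ satisfies
\begin{equation}\label{eq:lift}
(f(x)-f(y))\,(g(x)-g(y))=(p(x)-p(y))\cdot(\varphi(x)-\varphi(y))
\end{equation}
for all $xy\in E$. This says that $(\varphi,-f)$ is an infinitesimal motion of $(G,(p,g))$. As $\{u,v\}$ is linked in $\R^{d+1}$, equation \eqref{eq:lift} holds for $xy=uv$ as well.

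The framework $(G+uv,(p,g))$ has a stress with value 1 on $uv$, and by projection so does $(G+uv,p)$. Fix a stress $\omega$ of $(G+uv,p)$ with $\omega(uv)=1$, independently of $f$ and $g$, and let $\Omega$ be its stress matrix. Multiplying \eqref{eq:lift} by $\omega(xy)$ and summing over $E+uv$ gives $f^T\Omega g=0$. The admissible vectors $g$ are dense in $\R^V$, so $\Omega f=0$ for every coordinate function $f$ of $q$. The same holds for the coordinate functions of $p$. Consequently
$$\sum_{xy\in E+uv}\omega(xy)\,\|q(x)-q(y)\|^2=0=\sum_{xy\in E+uv}\omega(xy)\,\|p(x)-p(y)\|^2.$$
The terms with $xy\in E$ agree on the two sides, so $\|q(u)-q(v)\|=\|p(u)-p(v)\|$.
\end{proof}

This implies a conjecture of Jord\'an, see \cite[Conjecture 4.2]{GJ}. In particular, it applies to every new edge of a minimal solution of the supergraph problem.

\begin{corollary}
If $G$ is globally rigid in $\R^d$ and $G-e$ is not, then $e$ lies in no circuit of $\cR_{d+1}(G)$.
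\end{corollary}
\begin{proof}
Otherwise the ends of $e$ are globally linked in $G-e$ in $\R^d$ by Theorem \ref{thm:linked}, and then $G-e$ is globally rigid.
\end{proof}

\section{Supergraphs of 3-connected graphs in $\R^2$}
\label{sec:two}

By Theorem \ref{thm:JJ}, a supergraph of a 3-connected graph is globally rigid in $\R^2$ exactly when it is $\cR_2$-connected. We approximate the cheapest $\cR_2$-connected supergraph by replacing each edge with two opposite arcs and solving a directed problem exactly. This is the scheme of Khuller and Vishkin \cite{KV} for edge-connectivity. The task is to find a directed problem that captures $\cR_2$-connectivity.

Let $n\geq 4$, let $E^*$ be a set of available edges on $V$, and fix $ab\in E^*$. Let $S$ consist of the arc $\rho$ from $b$ to $a$, and of every orientation of an edge of $E^*$ whose head is not in $\{a,b\}$. For $A\subseteq S$ let $e(A)$ be the set of underlying edges and $h(A)$ the set of heads. Put
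$$f(A)=r_2(e(A))+|h(A)|-1.$$
The function $f$ is integer-valued, non-decreasing and submodular. By a theorem of Edmonds \cite{Edm}, the sets $A$ with $|A'|\leq f(A')$ for all non-empty $A'\subseteq A$ are the independent sets of a matroid $\cM$ on $S$. We call $A$ a {\it certificate} if it is independent in $\cM$, contains $\rho$, and contains exactly three arcs with head $v$ for each $v\in V-\{a,b\}$.

\begin{lemma}\label{lem:sound}
If $A$ is a certificate, then $H=(V,e(A))$ is $\cR_2$-connected.
\end{lemma}
\begin{proof}
Let $C$ be the $\cR_2$-component of $H$ that contains $ab$, and let $U=V-V(C)$. As $C$ is an induced subgraph, it suffices to show that $U=\emptyset$. Otherwise let $A'$ be the set of the $3|U|$ arcs of $A$ with head in $U$. No edge of $e(A')$ belongs to $C$, so $r_2(e(A'))\leq r_2(H)-r_2(C)\leq 2|U|$. Hence $f(A')\leq 3|U|-1<|A'|$, a contradiction.
\end{proof}

The converse uses a variant of the ear decompositions of \cite{JJ}.

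\begin{lemma}\label{lem:complete}
Let $H$ be an $\cR_2$-connected graph on $V$ with $ab\in E(H)\subseteq E^*$. Then there is a certificate $A$ with $e(A)\subseteq E(H)$.
\end{lemma}
\begin{proof}
We construct vertex sets $V_0\subset V_1\subset\dots\subset V_t=V$ and independent edge sets $B_0\subset B_1\subset\dots\subset B_t$ of $\cR_2(H)$ such that each $(V_i,B_i)$ is rigid. Along the way we choose blue and red arcs. We start with $V_0=\{a,b\}$, $B_0=\{ab\}$ and the blue arc $\rho$.

Suppose that $V_{i-1}\neq V$, and let $E'$ be the edge set of $H[V_{i-1}]$. Then $B_{i-1}$ is a base of $E'$. As $\cR_2(H)$ is connected, contracting $E'$ and deleting $E'$ give different matroids. So some circuit $D$ of $\cR_2(H)/E'$ is independent in $\cR_2(H)$. The set $B_{i-1}\cup D$ contains a unique circuit $C_i$. This circuit contains $D$ and at least one edge of $B_{i-1}$.

Let $U_i=V(C_i)-V_{i-1}$, which is non-empty. Since $C_i$ is a connected graph, $D$ has an edge $u_iv_i$ with $u_i\in V_{i-1}$ and $v_i\in U_i$. Put $V_i=V_{i-1}\cup U_i$ and $B_i=(B_{i-1}\cup D)-u_iv_i$. Then $B_i$ is independent. It spans $B_{i-1}\cup C_i$, which is the union of two rigid graphs with a common edge. So $(V_i,B_i)$ is rigid and $|B_i-B_{i-1}|=2|U_i|$.

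For $X\subseteq U_i$, at most $2|X|$ edges of $B_i-B_{i-1}$ lie inside $V_{i-1}\cup X$, because $B_i$ is independent. By Hall's theorem we can orient $B_i-B_{i-1}$ so that each vertex of $U_i$ is the head of exactly two arcs. We colour these arcs blue.

Let $X$ be the set of vertices of $U_i$ from which $v_i$ can be reached along these arcs. Every blue arc with head in $X$ has its tail in $V_{i-1}\cup X$. So $V_{i-1}\cup X$ induces $2|V_{i-1}\cup X|-3$ edges of $B_i$. These edges span $u_iv_i$, and hence they include $C_i-u_iv_i$. Thus $X=U_i$. For each $x\in U_i-v_i$ let $x^+$ be the successor of $x$ on a shortest blue path to $v_i$. We colour red the arc from $x^+$ to $x$ for each such $x$, and also the arc from $u_i$ to $v_i$. Now each vertex of $U_i$ is the head of exactly one red arc, and no arc is both red and blue.

Let $A$ be the set of all blue and red arcs at the end of the construction. It remains to show that $A$ is independent in $\cM$. Suppose that a non-empty $A'\subseteq A$ has $|A'|\geq r_2(e(A'))+|h(A')|$. The blue arcs correspond bijectively to the edges of the independent set $B_t$. So $A'$ has at most $r_2(e(A'))$ blue arcs, and it has at most $|h(A')|$ red arcs. Both bounds must be attained, which gives two facts:
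\begin{enumerate}[(i)]
\item the edges of the blue arcs of $A'$ span $e(A')$;
\item every vertex of $h(A')$ is the head of a red arc of $A'$.
\end{enumerate}
By (ii), $\rho\notin A'$. Let $i$ be the smallest index with $h(A')\cap U_i\neq\emptyset$, and choose $x\in h(A')\cap U_i$ at minimum blue distance to $v_i$.

Suppose that $x\neq v_i$. By (ii), the edge $xx^+$ of $B_t$ lies in $e(A')$. By (i) and the independence of $B_t$, the blue arc from $x$ to $x^+$ lies in $A'$. So $x^+\in h(A')$, contrary to the choice of $x$.

Hence $x=v_i$, and $u_iv_i\in e(A')$ by (ii). As $C_i$ is the only circuit in $B_t+u_iv_i$, (i) implies that $A'$ contains the blue arcs of all edges of $C_i-u_iv_i$. One of these edges is in $B_{i-1}$. Its blue arc is $\rho$ or has its head in some $U_j$ with $j<i$. Both cases are impossible.
\end{proof}

\begin{theorem}\label{thm:two}
There is a deterministic polynomial time 2-approximation algorithm for finding a cheapest $\cR_2$-connected supergraph of an arbitrary graph with at least four vertices. Hence there is one for the cheapest globally rigid supergraph problem in $\R^2$ on 3-connected input graphs.
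\end{theorem}
\begin{proof}
Let $E^*$ consist of the edges of $G$, at cost zero, and the non-edges of finite cost. Give each arc the cost of its edge. For each $ab\in E^*$ we compute a cheapest certificate, if there is one. Certificates are the common independent sets of size $3n-5$ of $\cM$ and a partition matroid, so this is a weighted matroid intersection problem.

Let $A$ be the cheapest certificate found. By Lemma \ref{lem:sound}, the graph $(V,e(A))$ is $\cR_2$-connected. As $\cR_2$-components are induced subgraphs, so is $G+e(A)$. By Lemma \ref{lem:complete}, an optimal supergraph supports a certificate, and this certificate uses each edge at most twice. So the cost of $e(A)$ is at most twice the optimum.
\end{proof}

\section{Algorithmic aspects}
\label{sec:algo}

We assume that all finite costs are rational. The rank function $r_2$ and the $\cR_2$-components can be computed in polynomial time \cite{BJ}, and so global rigidity in $\R^2$ can be tested in polynomial time by Theorem \ref{thm:JJ}.

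Consider Algorithm \ref{alg:anchor}. If $D$ is a flap with $N_G(D)=\{a,b\}$, then $G[\bar D]+ab$ is 3-connected, so $D$ is the vertex set of a component of $G-\{a,b\}$. Thus all flaps can be listed by testing $O(n^3)$ candidates. Each iteration of line 2 adds an edge, so there are $O(n^2)$ iterations. Line 9 solves $O(n^3)$ instances of Problem B, each with $O(n)$ vertices and $O(n^3)$ pairs. In line 5 the two graphs have $n_1,n_2<n$ vertices, where $n_1+n_2\leq n+1$. It follows by induction that the total number of calls is at most $\max\{1,2n-3\}$. This completes the proof of Theorem \ref{thm:main}. We have made no attempt to optimize the running time.

For Theorem \ref{thm:log} we evaluate $r_d$ and $\sigma_d$ at random points, as in \cite{GHT}. Let $\Gamma$ be a graph on $m$ vertices, and regard the coordinates of $p$ as variables. Fix a non-zero minor of $R(\Gamma,p)$ of order $r_d(\Gamma)$. It has degree at most $dm$. Cramer's rule gives stresses, with polynomial entries of degree at most $dm$, that form a basis of the stress space wherever this minor does not vanish. Stack their stress matrices into one matrix. Its generic rank is $\sigma_d(\Gamma)$, and this is witnessed by a non-zero minor of degree at most $dm^2$.

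At a point where neither minor vanishes, Gaussian elimination returns the correct values of $r_d(\Gamma)$ and $\sigma_d(\Gamma)$. If the coordinates are chosen uniformly and independently from $\{1,\dots,N\}$, then by the Schwartz--Zippel lemma the probability of failure is at most $dm(m+1)/N$. The algorithms make polynomially many evaluations. Hence a number $N$ with $O(n)$ bits makes the total error probability at most $2^{-n}$.

Finally, independence in the matroid $\cM$ of Section \ref{sec:two} can be tested by minimizing the submodular function $f(A')-|A'|$ over the subsets that contain a given arc, for each arc in turn. Submodular minimization and weighted matroid intersection are solvable in polynomial time, see \cite{Sch}. This gives the running time claimed in Theorem \ref{thm:two}.

\end{document}
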